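\documentclass[prl,aps,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\newcommand*{\br}{\mathbf{r}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand*{\zh}{\hat{\mathbf{z}}}

\begin{document}

\title{Absence of pair superfluidity in 2D polar condensates above a finite magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two dimensional spin one condensates in the polar phase are expected to pass through a pair superfluid on cooling, unless the quadratic Zeeman energy $q$ is large. We prove that beyond a finite $q$ this phase is absent at every temperature, by bounding the singlet pair correlation function above and below in terms of the one body density matrix. For classical fields with spin interaction $c_2$ and density at most $\nu$, it suffices that $q\ge 2c_2\nu$, on any lattice. For the model of James and Lamacraft with hopping $t$, it suffices that $q\ge 19t$. A finite threshold persists for pair hopping up to the value $u=2t$ used in their simulations.
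\end{abstract}
\maketitle

When bosons carry spin, singlet pairs may acquire phase coherence at a temperature where single atoms still have none. A natural setting is the two dimensional polar spin-1 gas, such as $^{23}$Na, whose Kosterlitz--Thouless (KT) transition in zero field is driven by half vortices \cite{mukerjee}. James and Lamacraft \cite{JL} argued that a weak quadratic Zeeman effect adds an Ising transition at a lower temperature, with a pair superfluid (PS) in between. In their Monte Carlo data the two transitions meet at a finite field. A simulation cannot distinguish lines that meet from lines that only approach each other. In this Letter we prove that the PS phase is strictly absent above a finite field, both in the model they simulated and in a gas with finite spin interaction.

The junction of the two lines has been studied mainly in the generalized XY model \cite{gXY}, by field theory and numerically \cite{SLF,longia}, and the spinor gas has also been simulated \cite{kobayashi}. The rigorous work known to us concerns the regime where the transitions are separate. Pfister and Plaga \cite{plaga} established the paired phase of the generalized XY model when pair hopping dominates. The spin disorder required at weak field is now proved for the Heisenberg model \cite{heis}, also with small anisotropy \cite{pei}. The closest precedent for showing that two such transitions coincide is the Ashkin--Teller model \cite{AT}, whose spins are discrete.

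Consider a classical spinor $\bm{\phi}_i\in\mathbb{C}^3$, in Cartesian components, on the sites of any finite graph. With no linear Zeeman term the energy is \cite{ho}
\begin{align}\label{soft}
H={}&-t\sum_{\langle ij\rangle}\big[\bm{\phi}_i^\dagger\bm{\phi}_j+\text{c.c.}\big]+\sum_iV_i(|\bm{\phi}_i|^2)\nonumber\\
&+\sum_i\Big[\frac{c_2}{2}\big(\bm{\phi}_i^\dagger\vect{S}\bm{\phi}_i\big)^2-q|\phi_{z,i}|^2\Big],
\end{align}
where $t>0$, $c_2\ge0$, and $\vect{S}$ are the spin-1 matrices. The functions $V_i$ contain the density interaction, the chemical potential and any trap. They are arbitrary, except that they confine the density to $|\bm{\phi}_i|^2\le\nu$. A fixed density is allowed.

At unit density and $c_2\to\infty$ one has $\bm{\phi}_i=\vect{n}_ie^{i\theta_i}$, with $\vect{n}_i$ a real unit vector. Adding pair hopping gives the square lattice model of Ref.~\cite{JL},
\begin{equation}\label{hard}
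H=-\sum_{e}\big[2t\,x_e\cos\theta_e+u\cos2\theta_e\big]-q\sum_iz_i^2 .
\end{equation}
Here $z_i=n_{z,i}$, and on the bond $e=\langle ij\rangle$ we write $x_e=\vect{n}_i\cdot\vect{n}_j$ and $\theta_e=\theta_i-\theta_j$. In both models the phases are distinguished by
\begin{equation}
\rho=\langle\phi^*_{z,\br}\phi_{z,\br'}\rangle,\qquad
\Pi=\langle(\bm{\phi}_\br\cdot\bm{\phi}_\br)^*(\bm{\phi}_{\br'}\cdot\bm{\phi}_{\br'})\rangle ,
\end{equation}
with $\br\neq\br'$. Statements about decay refer to any limit of $L\times L$ systems with periodic or free boundaries. In the PS phase $\rho$ decays exponentially and $\Pi$ does not. We say that $\rho$ and $\Pi$ have the \emph{same range} if both or neither decay exponentially, and both or neither are bounded below by a power of the distance. Our results are as follows.

(i) \emph{In the model \eqref{soft} with $q\ge2c_2\nu$, at every temperature $T$,}
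\begin{equation}\label{main}
\rho^4/\nu^2\le\Pi\le8\nu\rho .
\end{equation}
\emph{In particular $\rho$ and $\Pi$ have the same range.}

(ii) \emph{In the model \eqref{hard} with $u=0$ and $q\ge19t$, $\rho$ and $\Pi$ have the same range at every $T$. Both decay exponentially if $t/T<0.44$, and $\rho^4\le\Pi\le9\rho$ otherwise.}

(iii) \emph{There is a finite constant $q_*/t$ such that in the model \eqref{hard} with $0\le u\le2t$ and $q\ge q_*$, $\rho$ and $\Pi$ have the same range at every $T$. Both decay exponentially if $T\ge20t$, and $\rho^4\le\Pi\le\rho$ if $T_0\le T\le20t$.}

Here $T_0/t$ is a positive constant, and for $T\le T_0$ both functions obey power law lower bounds in cases (ii) and (iii). A transition therefore does occur, and the correlation lengths of atoms and of pairs are infinite at exactly the same temperatures. Case (iii) includes $u=2t$, for which the phase diagram of Ref.~\cite{JL} was computed.

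We first describe the idea of the proof. At $q=\infty$ the vector $\vect{n}$ is pinned and only the phase survives. At finite $q$, fluctuations of $\vect{n}$ generate extra pair hopping and occasionally reverse the sign of a bond. These effects are small, but they act on a critical system, so their smallness does not by itself exclude a narrow PS phase. We avoid perturbing the critical system by holding its long wavelength variables fixed. These will be the imaginary part of $\bm{\phi}$ in case (i), and a set of bounds on the bond currents in cases (ii) and (iii). From the integral over the remaining variables we need only its \emph{sign}.

The lower bounds on $\Pi$ hold for all $q$. Take angles $\Theta$ with probability density $P\propto\exp\sum_gJ_g\cos(g\cdot\Theta)$, where the $g$ are integer vectors and $J_g\ge0$. Ginibre's inequalities \cite{ginibre} state that $G(f)=\langle\cos(f\cdot\Theta)\rangle$ is nonnegative and nondecreasing in every $J_g$. Following Ginibre, write two copies of the system as $\Theta_+\pm\Theta_-$. Their joint weight is proportional to
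\[
\exp\sum_g2J_g\cos(g\cdot\Theta_+)\cos(g\cdot\Theta_-).
\]
Expanding the exponential shows that this is a positive semidefinite kernel in $(\Theta_+,\Theta_-)$. In the scalar product that it defines, $\psi=e^{2if\cdot\Theta}$ has $(\psi,1)=G(f)^2$ and $(\psi,\psi)=G(2f)$, while $(1,1)=1$. The Schwarz inequality gives
\begin{equation}\label{four}
G(2f)\ge G(f)^4 .
\end{equation}
For Gaussian lattice sums this inequality is due to Regev and Stephens-Davidowitz \cite{RSD}.

Both models are mixtures of such systems. In Eq.~\eqref{soft}, fix the moduli of all Cartesian components and use $(\bm{\phi}^\dagger\vect{S}\bm{\phi})^2=|\bm{\phi}|^4-|\bm{\phi}\cdot\bm{\phi}|^2$. In Eq.~\eqref{hard}, use the equivalence $(\vect{n},\theta)\sim(-\vect{n},\theta+\pi)$ to make $z_i\ge0$, and fix the $z_i$. With $\varphi_i$ the azimuth of $\vect{n}_i$,
\begin{equation}\label{azimuth}
x_e=z_iz_j+n_{\perp,i}n_{\perp,j}\cos(\varphi_i-\varphi_j),
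\end{equation}
so the angles $(\theta,\varphi)$ have nonnegative couplings. In either model let $f\cdot\Theta$ be the phase difference of $\phi_z$ between $\br$ and $\br'$, let $\mu=|\phi_{z,\br}\phi_{z,\br'}|$, and denote the average over the fixed variables by a bar. Then $\rho=\overline{\mu G(f)}$ and $\Pi\ge\overline{\mu^2G(2f)}$. Equation~\eqref{four} and H\"older's inequality give
\begin{equation}\label{lower}
\rho^4\le\big(\overline{\mu^{2/3}}\big)^3\,\Pi\le\langle|\bm{\phi}_\br|^2\rangle\langle|\bm{\phi}_{\br'}|^2\rangle\,\Pi .
\end{equation}
This proves the lower bounds in (i)--(iii). It requires no density cutoff, so the lower onset temperature for singlet correlations reported for the polar state in Ref.~\cite{kobayashi} can only be a crossover.

For the upper bounds we use the pairing formula behind the random path expansion of $O(N)$ models \cite{paths}. The average of a product of $D$ components of a uniform unit vector vanishes for odd $D$. For even $D$ it is $1/(D+1)!!$ times the sum over all pairwise contractions of the indices. Attach \emph{legs} $l$ to sites $i(l)$, and give each leg a vector $\vect{v}_l$. For integers $m_e\ge0$,
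\begin{equation}\label{wick}
\int\! d\vect{n}\prod_ex_e^{m_e}\prod_l\vect{v}_l\cdot\vect{n}_{i(l)}
=\sum_\pi C_\pi\!\!\prod_{\{l,l'\}\in\pi}\!\!\vect{v}_l\cdot\vect{v}_{l'},
\end{equation}
where $\pi$ runs over the pairings of the legs and $C_\pi\ge0$ is independent of the $\vect{v}_l$. Indeed, a chain of contracted factors $x_e$ either closes, giving a factor $3$, or joins two legs. Any two vectors in the cone $\Lambda=\{\vect{v}:v_z\ge|\vect{v}_\perp|\}$ have a nonnegative scalar product. Hence Eq.~\eqref{wick} is nonnegative when all $\vect{v}_l$ lie in $\Lambda$.

To prove (i), write $\bm{\phi}=\vect{a}+i\vect{b}$, so that the spin interaction is $2c_2[a^2b^2-(\vect{a}\cdot\vect{b})^2]$. Symmetry under phase rotation and complex conjugation gives
\begin{equation}\label{ab}
\rho=2\langle a_{z,\br}a_{z,\br'}\rangle,\quad
\Pi=8\langle(\vect{b}_\br\cdot\vect{a}_\br)(\vect{b}_{\br'}\cdot\vect{a}_{\br'})\rangle .
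\end{equation}
Fix all the $\vect{b}_i$ and all the lengths $|\vect{a}_i|$. The directions of the $\vect{a}_i$ then have the weight
\[
\exp\frac1T\Big\{2t\sum_{\langle ij\rangle}\vect{a}_i\cdot\vect{a}_j+\sum_i\big[qa_{z,i}^2+2c_2(\vect{a}_i\cdot\vect{b}_i)^2\big]\Big\}.
\]
On each site write $\vect{b}=b_z\zh+b_\perp\hat{\vect{e}}$, with $\hat{\vect{e}}$ a unit vector normal to $\zh$, and put $a_\pm=(\zh\pm\hat{\vect{e}})\cdot\vect{a}$. The square bracket equals
\begin{align}
&\tfrac14\sum_\pm\big[q+2c_2(b_z\pm b_\perp)^2\big]a_\pm^2\nonumber\\
&\qquad+\tfrac12\big[q+2c_2(b_z^2-b_\perp^2)\big]a_+a_- .
\end{align}
For $q\ge2c_2\nu$ all three coefficients are nonnegative. Although $\hat{\vect{e}}$ varies from site to site, $\zh\pm\hat{\vect{e}}$ always lies in $\Lambda$. Expanding the exponential and using Eq.~\eqref{wick}, we find that the conditional average of $(\vect{v}\cdot\vect{a}_\br)(\vect{v}'\cdot\vect{a}_{\br'})$ is nonnegative for all $\vect{v},\vect{v}'\in\Lambda$.

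For any sites $i,j$ and signs $\sigma,\sigma'$ we may choose $\vect{v}=\sqrt{2\nu}\,\zh+\sigma\vect{b}_i$ and $\vect{v}'=\sqrt{2\nu}\,\zh+\sigma\sigma'\vect{b}_j$. Summing over $\sigma$ removes the cross terms. Averaging over the fixed variables then yields
\begin{equation}\label{dom}
\big|\langle(\vect{b}_i\cdot\vect{a}_\br)(\vect{b}_j\cdot\vect{a}_{\br'})\rangle\big|\le\nu\rho .
\end{equation}
With Eq.~\eqref{ab} this completes the proof of (i).

Equation~\eqref{dom} also controls the helicity modulus $\Upsilon$. On a torus of even side $L$, impose phase twists across two cuts a distance $L/2$ apart. The free energy depends only on the sum of the twists, so its mixed derivative gives $\Upsilon=-\langle\mathcal{I}_1\mathcal{I}_2\rangle/T$. The current $\mathcal{I}$ through each cut is a sum of $L$ terms $2t(\vect{a}_i\cdot\vect{b}_j-\vect{b}_i\cdot\vect{a}_j)$. Therefore
\begin{equation}
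|\Upsilon|\le\frac{16t^2\nu L^2}{T}\max_{|\br-\br'|\ge L/2-1}\rho .
\end{equation}
For $q\ge2c_2\nu$ a nonzero stiffness thus excludes exponential decay of $\rho$ on the torus, whatever composite object one imagines to carry the flow.

We now turn to the model \eqref{hard}, where $c_2$ is infinite and (i) gives no information. Put $J=t/T$, $K=u/T$ and $Q=q/T$. We expand the weight of a bond in the characters $D_R(\theta)=\sum_{|k|\le R}e^{ik\theta}$ of the rotation group,
\begin{equation}
w(x,\theta)=e^{2Jx\cos\theta+K\cos2\theta}=\sum_{R\ge0}d_R(x)D_R(\theta).
\end{equation}
Here $d_R=\hat w_R-\hat w_{R+1}$, and the Fourier coefficients $\hat w_k(x)$ decay faster than any exponential in $k$.

Averages of functions of $\bm{\phi}$ are unchanged if we insert on each site a gauge factor $\Gamma(\vect{n})\ge0$ with $\Gamma(\vect{n})+\Gamma(-\vect{n})=2$. Define $E[\,\cdot\,]=\int(\,\cdot\,)\prod_i\Gamma(\vect{n}_i)e^{Qz_i^2}d\vect{n}_i$. Integration over the phases gives
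\begin{equation}\label{flows}
Z\big\langle e^{ik(\theta_\br-\theta_{\br'})}\big\rangle_\Gamma=\sum_{\{R_e\}}E\Big[\prod_ed_{R_e}(x_e)\Big]W_k ,
\end{equation}
where $Z$ is the partition function. The integer $W_k$ counts the integer flows that carry $k$ units from $\br$ to $\br'$, with at most $R_e$ units on the bond $e$.

For any $\{R_e\}$ we have $W_2\le W_1$. This follows from two theorems of Br\"and\'en and Huh on Lorentzian polynomials, whose use in counting flows goes back to Refs.~\cite{count}. For a homogeneous polynomial $p=\sum_\alpha p_\alpha y^\alpha$ let $\tilde p=\sum_\alpha p_\alpha y^\alpha/\alpha!$. The polynomials $p$ with $\tilde p$ Lorentzian are closed under multiplication, and they satisfy $p_\alpha^2\ge p_{\alpha+e_i-e_j}\,p_{\alpha-e_i+e_j}$, where $e_i$ is the $i$th unit vector (Corollary 3.8 and Proposition 4.4 of Ref.~\cite{BH}). The bond polynomial $p=\sum_{|k|\le R}y_i^{R+k}y_j^{R-k}$ belongs to this class, since $\tilde p=(y_i+y_j)^{2R}/(2R)!$. The $W_k$ are coefficients of the product over bonds, so $W_k^2\ge W_{k-1}W_{k+1}$. Since $W_{-1}=W_1$ and $W_0\ge1$, we obtain $W_1\le W_0$ and $W_2\le W_1^2/W_0\le W_1$. It follows that
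\begin{equation}\label{reduce}
\Pi\le\big\langle e^{i(\theta_\br-\theta_{\br'})}\big\rangle_\Gamma
\end{equation}
in any gauge for which
\begin{equation}\label{goal}
E\Big[\prod_ed_{R_e}(x_e)\Big]\ge0\quad\text{for all }\{R_e\}.
\end{equation}
The whole effect of a finite field lies in this condition, because the functions $d_R(x)$ change sign on $[-1,1]$.

For $u=0$ it can be verified directly. We have $w=e^{-Jx}e^{JxD_1}$, and the Clebsch--Gordan series $D_RD_{R'}=D_{|R-R'|}+\dots+D_{R+R'}$ shows that $e^{Jx}d_R(x)$ is a power series with nonnegative coefficients. It remains to compensate the antiferromagnetic factors $e^{-Jx_e}$ by the Zeeman term.

Choose axes in which $\zh=(1,1,1)/\sqrt3$, and write the components of $\vect{n}$ as $p_\alpha\sigma_\alpha$, with $p_\alpha\ge0$ and $\sigma_\alpha=\pm1$. Fix all the $p_\alpha$, and use the gauge in which the component of largest modulus is positive. Call a function of the signs \emph{ferromagnetic} if it is a polynomial in them with nonnegative coefficients. Such functions are closed under products, have a nonnegative sum over the free signs, and include $x_e$. Now
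\[
Qz^2=\frac Q3+\frac{2Q}{3}\sum_{\alpha<\beta}p_\alpha p_\beta\sigma_\alpha\sigma_\beta ,
\]
and the largest $p_\alpha$ is at least $1/\sqrt3$. If $Q\ge6\sqrt3\,h$, then $e^{Qz^2}$ is a ferromagnetic function times $\exp(4h\sum_\alpha p_\alpha\sigma_\alpha)$, the term containing the fixed sign being a constant. Share this field among the four bonds at the site. Each bond and each component then contributes
\[
e^{-Jpp'\sigma\sigma'+hp\sigma+hp'\sigma'}\propto(1-\tau\sigma\sigma')(1+\kappa\sigma)(1+\kappa'\sigma'),
\]
with $\tau=\tanh Jpp'$, $\kappa=\tanh hp$ and $\kappa'=\tanh hp'$. This is ferromagnetic if $\kappa\kappa'\ge\tau$. The function
\[
\operatorname{artanh}\kappa\kappa'=\frac12\ln\frac{\cosh h(p+p')}{\cosh h(p-p')}
\]
is concave in each of $p,p'\in[0,1]$ and vanishes when either does. It is therefore at least $\frac12pp'\ln\cosh2h\ge pp'(h-\frac12\ln2)$. Taking $h=J+\frac12\ln2$, we obtain Eq.~\eqref{goal} whenever
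\begin{equation}\label{explicit}
q\ge6\sqrt3\,\big(t+\tfrac12T\ln2\big).
\end{equation}
In this gauge $z_i-\frac13$ is ferromagnetic, and hence so is $z_\br z_{\br'}-\frac19$. Inserting the latter in Eq.~\eqref{flows} with $k=1$ shows that the right side of Eq.~\eqref{reduce} is at most $9\rho$. For $J\ge0.44$ the right side of Eq.~\eqref{explicit} is less than $19t$, which gives the upper bound in (ii).

With pair hopping we use the gauge $\Gamma=1+z$, in which the right side of Eq.~\eqref{reduce} is exactly $\rho$. Let $\mathcal{K}_B$ consist of the sums, with nonnegative summable coefficients, of the functions
\begin{equation}
x^m[1+\lambda(x-1)],\qquad m\ge0,\quad|\lambda|\le B .
\end{equation}
We first show that a single $\mathcal{K}_B$ contains every $d_R$, when $J$ ranges over a compact subset of $(0,\infty)$ and $0\le K\le2J$.

The coefficient of $x^m$ in $\hat w_k$ is $\gamma_{k,m}=J^mg_m(k)/m!$, where $g_{m+1}(k)=g_m(k-1)+g_m(k+1)$. Here $g_0(k)$ is the Bessel function $I_{k/2}(K)$ for even $k$ and vanishes for odd $k$. From $I_{j+1}\le I_j$, induction gives $g_m(k+2)\le g_m(k)$ for $k\ge-1$. Thus $g_m(R+1)\le2g_{m-1}(R)$. From $I_{j+1}\le KI_j/(2j+2)$ we also have, for $R>m$,
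\[
g_m(R+1)\le\frac{K\,g_m(R-1)}{R+1-m}\le\frac{K\,g_{m+1}(R)}{R+1-m}.
\]
Put $m_0=\lceil8J\rceil$. For $R\ge9m_0$ these bounds imply
\begin{equation}
\gamma_{R+1,m}\le\frac14
\begin{cases}\gamma_{R,m-1},&m\ge m_0,\\ \gamma_{R,m+1},&m<m_0.\end{cases}
\end{equation}
Each negative term $-\gamma x^m$ of $d_R$ can therefore be completed to $\gamma(2x^{m\mp1}-x^m)$, using at most half of a neighboring positive term. These combinations have $\lambda=-1$ and $\lambda=2$, so $d_R\in\mathcal{K}_2$.

Finitely many $R$ remain. For these, note that
\[
w(1,\theta)=e^{-J}\exp\big[(J-\tfrac K2)D_1+\tfrac K2D_2\big].
\]
Both coefficients in the exponent are nonnegative because $u\le2t$, and at least one is positive. Every $D_R$ occurs in a high enough power of $D_1$, and likewise of $D_2$. Hence $d_R(1)>0$, with a uniform lower bound by compactness. Write $d_R=\sum_jd_{R,j}x^j$, and define
\[
\omega_m=2^{-m-1}d_R(1),\qquad\omega_m\lambda_m=\sum_{j>m}(d_{R,j}-\omega_j).
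\]
Then $d_R=\sum_m\omega_mx^m[1+\lambda_m(x-1)]$. Since $\sum_j2^j|d_{R,j}|\le w(2,0)$, we have $|\lambda_m|\le1+e^{4J+K}/d_R(1)$, which supplies the required $B$.

Equation~\eqref{goal} is now a consequence of the following stable form of Griffiths' first inequality. \emph{For each $B$ there is a $Q_0$, independent of the system size, such that for $Q\ge Q_0$ and $\Gamma=1+z$,}
\begin{equation}\label{stable}
E\Big[\prod_ex_e^{m_e}\big(1-\lambda_e+\lambda_ex_e\big)\Big]\ge0
\end{equation}
\emph{for all integers $m_e\ge0$ and all $|\lambda_e|\le B$.} Because the $m_e$ are unbounded, the vectors $\vect{n}_i$ need not be weakly coupled, however large $Q$ is. We therefore remove the $m_e$ with Eq.~\eqref{wick} before making a cluster expansion.

Set $M=9(4B+1)^4$ and $N_0=\lceil10^4M^2\rceil$. Expand $e^{Qz_i^2}=\sum_NQ^Nz_i^{2N}/N!$, keeping the terms with $N\le N_0$ together as a single term labeled $N_0$. It suffices to treat one choice of labels $N_i\ge N_0$. Let $\ell_i\in\{2N_i+4,2N_i+5\}$ have the parity of $\sum_{e\ni i}m_e$.

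Next expand over the set $A$ of bonds that contribute $\lambda_ex_e$, and let $A_i\le4$ be the number of these at site $i$. Of the two terms in $1+z_i$, only the one that makes the integrand even in $\vect{n}_i$ survives. By inserting powers of $|\vect{n}_i|^2=1$, we make the polynomial multiplying $\prod_ex_e^{m_e}$ homogeneous of degree $\ell_i$ in $\vect{n}_i$. In terms of $\bm{\xi}_i=(n_{x,i},n_{y,i})/z_i$ it is a positive multiple of $F\prod_iz_i^{\ell_i}$, where $F=F^{(0)}\prod_is_i$ and
\begin{align}\label{F0}
F^{(0)}=\sum_A\prod_{e\notin A}(1-\lambda_e)&\prod_{\langle ij\rangle\in A}\lambda_{ij}(1+\bm{\xi}_i\cdot\bm{\xi}_j)\nonumber\\
\times&\prod_i(1+\xi_i^2)^{\lfloor(\ell_i-2N_i-A_i)/2\rfloor}.
\end{align}
Here $s_i=1$ if $N_i>N_0$. Otherwise
\[
s_i\propto\sum_{N\le N_0}\frac{Q^N}{N!}(1+\xi_i^2)^{N_0-N},\qquad s_i(0)=1 .
\]
Let $\|\cdot\|$ be the sum of the moduli of the coefficients of a polynomial. The term $N=N_0$ dominates as $Q\to\infty$, so we can choose $Q_0$ such that $\|s_i-1\|\le\ell_i^{-\ell_i}$ for all $Q\ge Q_0$.

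Give site $i$ a total of $\ell_i$ legs. A monomial $F_\alpha\xi^\alpha$, with $\alpha_i=(\alpha_{x,i},\alpha_{y,i})$, corresponds to placing $\hat{\vect{x}}$ on $\alpha_{x,i}$ of them, $\hat{\vect{y}}$ on $\alpha_{y,i}$ of them, and $\zh$ on the rest. The number of ways to do so is the multinomial coefficient $\binom{\ell_i}{\alpha_i}$. Averaging over these ways and applying Eq.~\eqref{wick}, we find that the integral is a positive multiple of $\sum_\pi C_\pi\Xi_\pi$, where
\begin{equation}\label{Xi}
\Xi_\pi=\sum_\chi F_{\alpha(\chi)}\prod_i\binom{\ell_i}{\alpha_i(\chi)}^{-1}.
\end{equation}
The sum is over assignments $\chi$ of one of the three axes to each pair in $\pi$. We show that $\Xi_\pi>0$ for every $\pi$.

Call a pair \emph{excited} if its axis is not $\zh$. Let $k_i$ be the number of excited legs at $i$, and let $X$ be the set of sites with $k_i>0$. To compute $F_\alpha$ we may set $\bm{\xi}_j=0$ outside $X$. In Eq.~\eqref{F0} each bond not touching $X$ then sums to $1$, and the rest factorizes over the connected components of $X$. This remainder has norm at most $M^{|X|}$, since each bond contributes at most $4B+1$ and each site at most $9$. Its degree in each $\bm{\xi}_i$ is at most $5$.

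A term of Eq.~\eqref{Xi} is thus bounded in modulus by a product over the sites of $X$. A site with $k_i\le5$ contributes at most $M\|s_i\|/\binom{\ell_i}{k_i}\le2M(5/\ell_i)^{k_i}$. At a site with $k_i>5$ the constant term of $s_i$ cannot contribute, so the factor is at most $M\|s_i-1\|\le M\ell_i^{-\ell_i}$. In both cases it is at most $(10M/\ell_i)^{k_i}$.

Call two pairs adjacent if they have legs on the same or neighboring sites. The terms of Eq.~\eqref{Xi} factorize over connected clusters $Y$ of excited pairs, and the term with no excitations is $1$. So $\Xi_\pi$ is the partition function of a gas of mutually nonadjacent clusters with real activities $\zeta(Y)$. After summing over the two transverse axes, $|\zeta(Y)|$ is at most a product of weights $200M^2/(\ell_i\ell_j)$, one for each pair with legs at $i$ and $j$. At most $\ell_i$ pairs have a leg at $i$, so their total weight is at most $100M^2/N_0$. The pairs adjacent to a given pair each have a leg on one of at most ten sites. Their total weight is therefore at most $1/10$.

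Now bound the sum of $|\zeta(Y)|e^{|Y|}$, over clusters adjacent to a given pair, by a sum over rooted spanning trees. The contribution $S_d$ of trees with at most $d$ generations obeys $S_0=0$ and $S_{d+1}\le\frac{e}{10}e^{S_d}$. Hence $S_d\le1$ for all $d$, and
\[
\sum_{Y'\ \text{adjacent to}\ Y}|\zeta(Y')|e^{|Y'|}\le|Y| .
\]
This is the Koteck\'y--Preiss condition, under which the partition function cannot vanish \cite{KP}. It continues to hold as all activities are scaled to zero, where $\Xi_\pi=1$. Thus $\Xi_\pi>0$, proving Eq.~\eqref{stable}. We conclude that $\Pi\le\rho$ on any interval $T_0\le T\le20t$ with $T_0>0$, provided that $q\ge20Q_0t$, with $Q_0$ determined by that interval.

Only the extremes of temperature remain. For $u\le2t$ the bond weight lies between $e^{-4J}$ and $e^{4J}$. Write it as $e^{-4J}+(w-e^{-4J})$, and call the bond open when the second term is chosen. Given the spinors, bonds are open independently with probability at most $1-e^{-8J}$, which is less than $1/3$ for $T\ge20t$. Given the open bonds, the phase of each cluster can be rotated freely. So $\rho$ and $\Pi$ are bounded by the probability of an open path from $\br$ to $\br'$, which decays exponentially by counting self-avoiding walks.

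For $u=0$ we need a sharper estimate. Use Ginibre's inequality to pin all the $\varphi_i$ in Eq.~\eqref{azimuth} to zero and then to raise $x_e$ to $1$. Together with $W_2\le W_1$ and $d_R(1)\ge0$, this bounds both $\rho$ and $\Pi$ by the spin correlation function of the XY model with coupling $2J$. That is at most the Ising correlation function with coupling $J$ \cite{AS}, which decays exponentially for $J<\frac12\ln(1+\sqrt2)=0.4406\ldots$. This completes (ii).

For low temperatures let $u\ge0$ and $q\ge19t$. Given all other variables, $\vect{n}_i$ has the weight $\exp(Qz_i^2+\vect{h}\cdot\vect{n}_i)$ with $|\vect{h}|\le8J$. Comparison with the region $|z_i|\ge0.98$ shows that $|z_i|<1/5$ has conditional probability at most $10e^{16J-0.92Q}\le10e^{-J}$. The sites with $|z_i|\ge1/5$ therefore dominate independent percolation with density $1-10e^{-J}$. By Ginibre's inequality we may discard the pair hopping and the last term of Eq.~\eqref{azimuth}. Then $25\rho$ is at least the mean correlation function of the XY model with coupling $2J/25$ on the diluted lattice.

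Dario and Garban proved that this mean is at least $\text{const}/|\br-\br'|$ once the coupling is at least $4\beta_{KT}$ and the density is at least $(1+e^{-16\beta_{KT}})^{-1}$, where $\beta_{KT}<\infty$ is the critical coupling of the pure XY model (Theorem 1.1 of Ref.~\cite{DG} and the remark after it). Both conditions hold below some $T_0>0$, and Eq.~\eqref{lower} then gives a power law lower bound on $\Pi$ as well. Taking $q_*=t\max(19,20Q_0)$ for this $T_0$ completes (iii).

Our thresholds are sufficient conditions, and the $q_*$ produced by the cluster expansion is far larger than the value $q\approx4t$ at which the lines appear to meet in Ref.~\cite{JL}. We have not excluded reentrance as a function of $T$, nor determined the universality class of the merged transition, which may remain of Ising type near the junction \cite{SLF}. The upper bound in (i) uses the maximum density rather than the mean. Its extension to unbounded fields and to the quantum gas is not proved here.

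To conclude, a finite quadratic Zeeman energy removes the pair superfluid from these models at all temperatures. For the model \eqref{soft} the criterion $q\ge2c_2\nu$ is independent of the hopping, the dimension and the trap. In $^{23}$Na, where $q$ corresponds to about $280\,\text{Hz}/\text{G}^2$ \cite{stenger}, a peak spin interaction energy $c_2\nu$ of $50\,$Hz gives a threshold of about $0.6\,$G. Above it, Eq.~\eqref{main} implies that long ranged singlet correlations in the noise of an expansion image \cite{JL,altman} must be accompanied by long ranged coherence of the atoms themselves.

\end{document}
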